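# A short proof of the linear Tverberg bound for separable convexity spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cho, Holmsen, Jung and Liu proved that an $S_3$-separable convexity space with Helly number $h$, whose halfspaces have VC-dimension $d$, has Tverberg numbers $r_t=O(dh\log h)\,t$. Their proof rests on the probabilistic $\varepsilon$-net theorem. We give a half-page proof of the explicit bound $r_t\le 16\,dh\lceil\log_2h\rceil\,t$ that uses only the Sauer–Shelah lemma. The idea is to split the points into random blocks and to build the Tverberg point from a single block. We also prove their theorem on strong invariants by one cycle of five implications.

## 1. Introduction

A *convexity space* is a set $X$ with a family $\mathcal C$ of *convex* subsets that contains $\varnothing$ and $X$ and is closed under intersections. (Closure under unions of chains is usually required too, but we never use it.) The hull $\operatorname{conv}S$ is the smallest convex set containing $S$. We use the following standard notions.

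- A *halfspace* is a convex set with convex complement. The space is *$S_3$-separable* if every convex set is the intersection of the halfspaces containing it.
- The *Helly number* is at most $h$ if a finite family of convex sets has a common point whenever any $h$ or fewer of its members do.
- The *Tverberg number* $r_t$ is the least $n$ such that any $n$ points can be partitioned into $t$ nonempty parts whose hulls have a common point. The *Radon number* is $r=r_2$.
- The *traces* of a family $\mathcal F$ on a set $U$ are the sets $F\cap U$ with $F\in\mathcal F$. The family *shatters* $U$ if every subset of $U$ is a trace. Its *VC-dimension* is the largest size of a shattered set.

### Previous results

The weak Eckhoff conjecture asserts that $r_t=O(rt)$ in every convexity space. Pálvölgyi [9] proved $r_t\le c(r)\,t$ with a very large $c(r)$. For spaces in which disjoint convex sets are separated by halfspaces (the axiom $S_4$), Alon and Smorodinsky [1] proved $r_t=O(rt^2\log t)$. Keller and Smorodinsky [7] then proved $r_t=O(r^2t\log t)$ for $t>r$.

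Cho, Holmsen, Jung and Liu [2, Theorem 1.3] obtained the first bound that is both linear in $t$ and polynomial in $r$. It is the following theorem, which they prove with an unspecified absolute constant in place of $16$.

**Theorem 1.** *Let $d\ge1$ and $h\ge2$ be integers. Suppose that an $S_3$-separable convexity space has Helly number at most $h$ and that its halfspaces have VC-dimension at most $d$. Then, for every $t\ge1$,*
$$r_t\le 16\,dh\lceil\log_2h\rceil\,t .$$
*In particular, an $S_3$-separable space with Radon number $r$ has $r_t\le16\,r^2\lceil\log_2r\rceil\,t$.*

To my knowledge, the proof in [2] is the only previous one. It constructs a centerpoint of the whole point set and shows that every halfspace containing it holds at least a $1/h$ fraction of the points. It then uses the probabilistic $\varepsilon$-net theorem to find $t$ disjoint nets, and shows that the hull of each net contains the centerpoint. Har-Peled and Zhou [4] had used a similar argument in Euclidean space.

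### What is new

We prove Theorem 1 without the $\varepsilon$-net theorem. We split the points into random blocks, single out one block $B$, and apply the Helly property to $B$ alone. Every other block then has to be compared only with $B$, and this is a question about fair coins.

The standard proof of the $\varepsilon$-net theorem [5] has two halves. First, a tail estimate transfers the problem from the whole point set to an auxiliary second sample. Then one counts swaps between the two samples, following Vapnik and Chervonenkis [13]. We borrow the swap count and give it in full. But our second sample is the block $B$, which itself supplies the Tverberg point, so no block is ever compared with the whole set. The transfer step, its tail estimate, and the depth bound for the centerpoint all disappear.

Random partitions were used for Tverberg problems by Soberón [12]. Keller and Smorodinsky [7] apply the Sauer–Shelah lemma to the same arrays that we use. They count traces on the whole array. We count them on two columns, so $t$ never enters our estimate. Centerpoints of samples appear in [3], where they serve to approximate a centerpoint of the whole set.

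Section 2 proves Theorem 1. Section 3 records a colorful statement given by the same argument. Section 4 proves the other main theorem of [2], the equivalence of the strong invariants. Its original proof is already elementary, and our gain there is only in economy.

## 2. Proof of Theorem 1

Our only tool is the following classical lemma. Its short proof is recalled in the appendix.

**Sauer–Shelah lemma** [10, 11]. *If $n\ge d\ge1$, a family of VC-dimension at most $d$ has at most $(en/d)^d$ traces on any $n$-element set.*

Put
$$L=\lceil\log_2h\rceil,\qquad k=8dL,\qquad m=hk .$$
Since $16e\le2^6$, $h\le2^L$ and $L\le2^{L-1}$, the number of traces of halfspaces on any $2m$ points is at most
$$(16ehL)^d\le 2^{(2L+5)d}\le 2^{k-1}. \tag{1}$$

Given $2tm$ points, write them in an array with $m$ rows and $2t$ columns. Shuffle each row uniformly and independently, and call the resulting columns $B,A_1,\dots,A_{2t-1}$. Say that $A_i$ is **good** if every halfspace containing $A_i$ omits fewer than $k$ points of $B$.

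**Step 1: some shuffle has $t$ good columns.** Fix $i$, and condition on the set $U=A_i\cup B$. It has two points in each row, and independent fair coins decide which of the two goes to $B$. So a fixed set of at least $k$ points of $U$ lies inside $B$ with probability at most $2^{-k}$.

If $A_i$ is not good, then for some halfspace $H$ the set $U\setminus H$ has at least $k$ points and lies inside $B$. By (1) there are at most $2^{k-1}$ sets of the form $U\setminus H$. Hence $A_i$ is good with probability at least $1/2$. The expected number of good columns is therefore at least $t-\frac12$, and we fix a shuffle with at least $t$ of them.

**Step 2: the hulls of the good columns meet.** Consider the finitely many convex sets
$$\operatorname{conv}S,\qquad S\subseteq B,\quad |B\setminus S|<k .$$
Any $h$ of them share a point of $B$, because $|B|=hk$. By the Helly property, they all share a point $x$.

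If a halfspace $H$ contains a good column, then $B\cap H$ is one of the sets $S$, so $x\in\operatorname{conv}(B\cap H)\subseteq H$. By $S_3$-separability, $x$ lies in the hull of every good column.

Take $t$ good columns and add all the remaining points to one of them. This shows that $r_t\le2tm=16\,dhL\,t$. ∎

**The bound in terms of $r$.** It remains to recall why one may take $d=h=r$. Every finite set of at least $r$ points has a *Radon partition*, that is, a partition into two parts whose hulls meet. A set shattered by halfspaces has none, since each of its partitions is cut out by two complementary halfspaces. So the halfspaces have VC-dimension less than $r$.

The Helly number is also less than $r$, by the following argument of Levi [8]. Let $C_1,\dots,C_n$ be a minimal family of convex sets with empty intersection, and choose $p_i\in\bigcap_{j\ne i}C_j$. These points are distinct, since $p_i\notin C_i$. In any partition of them into two parts, $C_i$ contains the part that omits $p_i$. A common point of the two hulls would thus lie in every $C_i$. So there is no Radon partition, and $n<r$. ∎

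## 3. The colorful version

Each column has one point from every row, so the argument also proves a colorful theorem. A *transversal* of disjoint sets $P_1,\dots,P_m$ consists of one point from each.

**Theorem 2.** *Assume the hypotheses of Theorem 1. Let $s\ge0$ be an integer and put $m=h(8d\lceil\log_2h\rceil+2s)$. Let $P_1,\dots,P_m\subseteq X$ be disjoint sets of size $n\ge1$. Then there are a point $x$ and a partition of their union into $n$ transversals such that $x$ lies in the hulls of all but at most $(n-1)/2^{s+1}$ of the transversals.*

*Proof.* Use the sets $P_j$ as rows, and put $k=8dL+2s$, so that again $m=hk$. Estimate (1) becomes
$$\Bigl(\frac{2em}{d}\Bigr)^d=(16ehL)^d\Bigl(1+\frac{s}{4dL}\Bigr)^d\le2^{8dL-1}\,2^{s}=2^{k-s-1}.$$
As in Step 1, each of the $n-1$ columns other than $B$ fails to be good with probability at most $2^{-s-1}$. Fix a shuffle in which at most $(n-1)/2^{s+1}$ of them fail. The point $x$ of Step 2 lies in the hull of $B$ and in the hull of every good column. ∎

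Two cases can be compared with earlier work.

- Take $s=0$ and $n=2t-1$. Then $O(dh\log h)$ color classes of size $2t-1$ contain $t$ disjoint transversals whose hulls meet. Corollary A.5 of [2] states this for classes of size $\Theta(dh\log h)\,t$.
- Take $s=\lfloor\log_2t\rfloor$ and $n=t$. Then $O(dh\log h+h\log t)$ classes of size exactly $t$ can be partitioned into $t$ transversals whose hulls meet. In terms of the Radon number, this is $O(r^2\log r+r\log t)$ classes. The corresponding result of [7], proved under $S_4$, uses $O(r^2\log(rt))$ classes.

## 4. The strong invariants

A family $\mathcal G\subseteq\mathcal C$ is a *generator* if every convex set is an intersection of members of $\mathcal G$, where the empty intersection is $X$. No separation axiom is assumed in this section.

The case $\mathcal G=\mathcal C$ of the next theorem is [2, Theorem 1.1]. Several of the implications are older; see [6] and the history in [2, Section 3.1]. The elementary observations below also occur in [2]. Arranged in a cycle, they need no converses and no separate lemma on generators.

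**Theorem 3** [2]. *Let $\mathcal G$ be a generator of a convexity space $(X,\mathcal C)$, and let $d\ge1$. The following are equivalent.*

**(a)** *$\mathcal C$ has VC-dimension at most $d$.*

**(b)** (Comatching number at most $d$.) *There are no $p_0,\dots,p_d\in X$ and $G_0,\dots,G_d\in\mathcal G$ such that $p_i\in G_j$ exactly when $i\ne j$.*

**(c)** (Strong Helly number at most $d$.) *Every finite subfamily of $\mathcal G$ has a subfamily of size at most $d$ with the same intersection.*

**(d)** (Strong Carathéodory number at most $d$.) *Every finite subset of $X$ has a subset of size at most $d$ with the same hull.*

**(e)** (Strong Radon number at most $d+1$.) *Every finite set of more than $d$ points has a partition into nonempty parts $S_1,S_2$ with $\operatorname{conv}S_1\subseteq\operatorname{conv}S_2$.*

*Proof.* We show that if one condition fails, then so does the next, cyclically.

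*Suppose (a) fails.* Let $S=\{p_0,\dots,p_d\}$ be shattered. A convex set with trace $S\setminus\{p_i\}$ is an intersection of members of $\mathcal G$. One of these, $G_i$, omits $p_i$, and it contains the other points of $S$. So (b) fails.

*Suppose (b) fails.* A subfamily of $G_0,\dots,G_d$ that omits $G_i$ has $p_i$ in its intersection, whereas the whole family does not. So (c) fails.

*Suppose (c) fails.* Pass from a violating family to a minimal subfamily $G_1,\dots,G_n$ with the same intersection. Then $n>d$, and there are points $p_i\in\bigl(\bigcap_{j\ne i}G_j\bigr)\setminus G_i$, necessarily distinct. A subset of these points that omits $p_i$ has its hull inside $G_i$, so its hull omits $p_i$. So (d) fails.

*Suppose (d) fails.* Pass from a violating set to a minimal subset $S$ with the same hull. Then $|S|>d$. A partition of $S$ as in (e) would give $\operatorname{conv}S_2=\operatorname{conv}S$, contrary to minimality. So (e) fails.

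*Suppose (e) fails for $S$.* No $p\in S$ lies in $\operatorname{conv}(S\setminus\{p\})$, since otherwise we could take $S_1=\{p\}$. Hence $S\cap\operatorname{conv}A=A$ for every $A\subseteq S$, and $S$ is shattered. So (a) fails. ∎

The layered forms in [2, Theorem 3.4] follow as they do there. Repeatedly removing the subfamily given by (c), or the subset given by (d), produces blocks of size at most $d$ with nested intersections or nested hulls. Conversely, the block with the smallest intersection witnesses (c), and the block with the largest hull witnesses (d).

## Appendix: the Sauer–Shelah lemma

We recall the standard proof, through Pajor's form of the lemma: every family $\mathcal F$ of subsets of an $n$-element set shatters at least $|\mathcal F|$ sets.

This is clear if $|\mathcal F|\le1$. Otherwise, choose an element $u$ that lies in some but not all members, and split $\mathcal F$ into the members containing $u$ and the rest. A set $S$ shattered by either part avoids $u$ and is shattered by $\mathcal F$. If both parts shatter $S$, then $\mathcal F$ also shatters $S\cup\{u\}$. The claim follows by induction on $|\mathcal F|$.

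If the VC-dimension is at most $d$, where $1\le d\le n$, it follows that
$$|\mathcal F|\le\sum_{j\le d}\binom nj\le\Bigl(\frac nd\Bigr)^d\Bigl(1+\frac dn\Bigr)^n\le\Bigl(\frac{en}d\Bigr)^d .$$
Apply this to the family of traces. ∎
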